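\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\M{\mathcal{M}}
\def\R{\mathcal{R}}
\def\OO{\mathcal{O}}
\def\D{\mathbf{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Critical stability and direction of branching\\ of vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regular ring of $n$ identical point vortices on a surface of constant curvature is proved to be Lyapunov-stable at its threshold of instability for every $n$, as conjectured by Montaldi and Tokieda. The direction of branching is determined for every $n$ and every Fourier mode $\ell$. Subcritical bifurcations do occur, in exactly ten infinite families, on which $3\ell-n=1,\dots,10$. The branches are counted exactly when $n$ is prime or $\ell$ divides $n$.
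\end{abstract}

\section*{Introduction}

This paper is about what a ring of vortices does at the parameter values where linear analysis is silent.

Place $n$ identical point vortices at the vertices of a regular polygon. On the plane this relative equilibrium is stable for $n<7$ and unstable for $n>7$; the degenerate heptagon was proved stable by Kurakin and Yudovich \cite{KY} and by Schmidt \cite{Schmidt}. On the sphere, rings with $n=4,5,6$ lose stability at a critical latitude, see \cite{BK,BC,Kurakin,LMR}. Montaldi and Tokieda \cite{MT} joined the spheres, the plane and the hyperbolic planes into one smooth family. There every ring with $n\geqslant4$ has a threshold of stability, and bifurcates once in each mode $\ell=\lfloor n/2\rfloor,\dots,2$.

Their main theorem describes these bifurcations, and leaves three matters open. The first is stability at the threshold itself, on which the supercriticality of the first bifurcation rests. They treat even $n$, evaluate $n=5,7,9,11$ numerically, and conjecture the general case \cite[\S3.5]{MT}. The second is the direction of branching in the lower modes, which they guess for $n\leqslant 9$, leaving undecided whether $(n,\ell)=(8,2)$ is transcritical or a pitchfork \cite[\S3.3]{MT}. The third is the number of branches, which is read off a generic normal form whose anisotropic coefficient is not computed.

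We settle the first two matters for all $n$ and $\ell$. The conjecture is true, whereas the guessed direction fails for $(n,\ell)=(8,3)$, the first of infinitely many subcritical cases. We settle the third when $\ell$ divides $n$ and when $n$ is prime. The statement is Theorem \ref{thm:main}, and Remark \ref{rk:open} says what remains. Among related work, Meyer and Schmidt \cite{MS} used normal forms and machine computation for a planar ring whose parameter is the strength of a central vortex; Garc\'\i a-Azpeitia and Ize \cite{GI} obtained global branches in that problem by degree theory; and \cite{CGGL} gives computer-assisted proofs of stable branches on the sphere for up to 12 vortices, away from bifurcation points.

The method is to take logarithms of the positions. The Hamiltonian then splits into a one-body potential, which carries all the curvature, and the real part of a holomorphic function, whose Taylor coefficients can be summed. This gives the quartic coefficient of the bifurcation in closed form. The anisotropic coefficient may occur at order as high as $n$. We reach it by following a complex direction in the kernel, and show it is nonzero by positivity in one case and by divisibility in the other. Section 1 sets up the coordinates, section 2 expands the Hamiltonian, and section 3 states and proves the theorem. Section 4 carries the stability result over to a second Green's function.

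\section{Geometry and Hamiltonian}

We recall the family of systems from \cite{MT} in section \ref{sec:surfaces}, and rewrite it in \ref{sec:log}.

\subsection{Surfaces and rings}\label{sec:surfaces}

The surface $\M_\lambda$ of curvature $4\lambda$ has the chart $\{z\in\CC\mid\sigma>0\}$, where $\sigma=1+\lambda|z|^2$, with metric $|\dd z|^2/\sigma^2$ and symplectic form $\dd(|z|^2/\sigma)\wedge\dd\arg z$. For $n$ vortices of unit vorticity, the Hamiltonian and the momentum of rotations about the origin are
$$
H=-\frac1{4\pi}\sum_{i<j}\log\frac{|z_i-z_j|^2}{\sigma_i\sigma_j},\qquad J=\sum_j\frac{|z_j|^2}{\sigma_j}.
$$
The regular ring is $z_j=r_0\gamma^{\,j}$, with $\gamma=\ee^{2\pi\ii/n}$ and $j\in\ZZ/n$. Rescaling $z$ shows that only $\lambda r_0^2$ matters, and by the antipodal symmetry of the sphere we may take $\lambda r_0^2\in(-1,1]$. Throughout,
$$
N=n-1,\qquad c=\frac{1-\lambda r_0^2}{1+\lambda r_0^2}\in[0,\infty).
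$$
The plane is $c=1$, and $c$ decreases as $\lambda r_0^2$ increases.

\subsection{Logarithmic coordinates}\label{sec:log}

Near the ring put $z_j=r_0\gamma^{\,j}\ee^{u_j}$ with $u_j=\rho_j+\ii\theta_j$. Write $\av{\cdot}$ for the average over $j$, and set $(\delta_du)_j=u_{j+d}-u_j$ and $\varphi_d=\pi d/n$. Define
\begin{equation}\label{eq:X}
X(\rho)=\frac{\sinh\rho}{\cosh\rho-c\sinh\rho}=\rho+c\rho^2+(c^2-\tfrac13)\rho^3+(c^3-\tfrac23c)\rho^4+\cdots,
\end{equation}
which satisfies $X'=(1+cX)^2-X^2$. We have
$$
\sigma_j=(1+\lambda r_0^2)\,\ee^{\rho_j}(\cosh\rho_j-c\sinh\rho_j),\qquad
\frac{|z_j|^2}{\sigma_j}=\frac{r_0^2}{1+\lambda r_0^2}\bigl(1+(1+c)X(\rho_j)\bigr),
$$
$$
|z_{j+d}-z_j|^2=4r_0^2\,\ee^{\rho_{j+d}+\rho_j}\,\bigl|\sinh\bigl(\tfrac12(\delta_du)_j+\ii\varphi_d\bigr)\bigr|^2 .
$$
Thus $J$ takes the same value as at the ring exactly when $\av{X(\rho)}=0$. Up to an additive constant, the augmented Hamiltonian $\frac{4\pi}nH+Nc\av{X(\rho)}$ is
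\begin{equation}\label{eq:F}
F=\av{U(\rho)}-\operatorname{Re}E(u),
\end{equation}
where
$$
U(\rho)=N\bigl(\log(\cosh\rho-c\sinh\rho)+cX(\rho)\bigr),\qquad
E(u)=\sum_{d=1}^{n-1}\Bigl\langle\log\frac{\sinh(\frac12\delta_du+\ii\varphi_d)}{\sinh\ii\varphi_d}\Bigr\rangle .
$$
The force is a quadratic polynomial in $X$:
\begin{equation}\label{eq:force}
U'=N(1+c^2)X+Nc(c^2-1)X^2 .
\end{equation}

\section{Expansion at the regular ring}

Section \ref{sec:taylor} collects the Taylor coefficients of $F$ and three trigonometric sums. In \ref{sec:reduced} we pass to the reduced space and recover the linear theory of \cite{MT}.

\subsection{Taylor series}\label{sec:taylor}

From (\ref{eq:X}) and (\ref{eq:force}),
\begin{equation}\label{eq:U}
U=N\Bigl(\frac{1+c^2}2\rho^2+\frac{2c^3}3\rho^3+\frac{9c^4-4c^2-1}{12}\rho^4+\frac{c^3(12c^2-10)}{15}\rho^5+\cdots\Bigr).
\end{equation}
Differentiating $\log\sinh$ and using $\av{\delta_du}=0$,
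\begin{equation}\label{eq:E}
E=\sum_{d=1}^{n-1}\Bigl(\frac{\av{(\delta_du)^2}}{8\sin^2\varphi_d}
+\frac{\ii\cos\varphi_d}{24\sin^3\varphi_d}\av{(\delta_du)^3}
-\frac{3-2\sin^2\varphi_d}{192\sin^4\varphi_d}\av{(\delta_du)^4}+\cdots\Bigr).
\end{equation}

\begin{lemma}\label{lem:sums}
Let $1\leqslant m\leqslant n/2$. Summing over $\varphi=\varphi_1,\dots,\varphi_{n-1}$,
$$
\sum\frac{\sin^2m\varphi}{\sin^2\varphi}=m(n-m),\qquad
\sum\frac{\cos\varphi\,\sin^2m\varphi\,\sin2m\varphi}{\sin^3\varphi}=m^2(n-2m),
$$
$$
\sum\frac{(3-2\sin^2\varphi)\sin^4m\varphi}{\sin^4\varphi}=m^3(2n-3m).
$$
\end{lemma}

\begin{proof}
Let $K=\sin^2m\varphi/\sin^2\varphi=\sum_{|j|<m}(m-|j|)\ee^{2\ii j\varphi}$ be Fej\'er's kernel. The three summands are
$$
K,\qquad K\Bigl(\cos2m\varphi+\sum_{|j|<m}\ee^{2\ii j\varphi}\Bigr),\qquad 3K^2-K(1-\cos2m\varphi).
$$
Each is a trigonometric polynomial in $2\varphi$ of degree less than $n$, so its sum is $n$ times its constant term minus its value at $0$. The constant terms are $m$, $m^2$, $2m^3$, and the values at $0$ are $m^2$, $2m^3$, $3m^4$.
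\end{proof}

\subsection{Reduced space}\label{sec:reduced}

Fixing $J$ and factoring out rotations gives the local reduced space
$$
\R=\{(\rho,\theta)\mid\av{X(\rho)}=0,\ \av\theta=0\}.
$$
The critical points of $F|_\R$ are the relative equilibria that rotate about the origin and have the same momentum $J$ as the ring. No others need be considered. Away from the equator $c=0$, a relative equilibrium near the ring can be moved by a small isometry so as to rotate about the origin, and its value of $J$ then determines $r_0$.

Write $\rho_j=\sum_m\hat\rho_m\gamma^{\,mj}$, and likewise for $\theta$. The coefficients with $m\neq0$ are coordinates on $\R$, and by (\ref{eq:X})
\begin{equation}\label{eq:mean}
\hat\rho_0=-c\av{\rho^2}+O(|\rho|^3).
\end{equation}
By (\ref{eq:U}), (\ref{eq:E}) and Lemma \ref{lem:sums}, the quadratic part of $F|_\R$ is
\begin{equation}\label{eq:hessian}
F_2=\frac12\sum_{m=1}^{n-1}\bigl(\nu_m|\hat\rho_m|^2+s_m|\hat\theta_m|^2\bigr),\qquad s_m=m(n-m),\quad\nu_m=N(1+c^2)-s_m .
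\end{equation}
Subscripts of $s$ and $\nu$ are read modulo $n$. Mode $\ell$, for $2\leqslant\ell\leqslant n/2$, degenerates when
\begin{equation}\label{eq:bif}
Nc^2=M:=(\ell-1)(n-\ell-1),\quad\mbox{i.e.}\quad
\lambda r_0^2=b_{n,\ell}:=\frac{\sqrt N-\sqrt M}{\sqrt N+\sqrt M}.
\end{equation}
These values are distinct, and the least is $b_n:=b_{n,\lfloor n/2\rfloor}$.

\paragraph{Stability}
As in \cite{MT}, \emph{stable} means Lyapunov-stable modulo rotations, under arbitrary small perturbations. \emph{Unstable} will mean that the linearization has an eigenvalue with positive real part. We use Dirichlet's criterion in the following form. Suppose $F$ is constant on a compact set $\Sigma\subset\R$ and strictly larger on the rest of a neighbourhood of $\Sigma$ in $\R$. Then $\Sigma$ is stable, because near $\Sigma$ the conserved function $(H-H|_\Sigma)^2+(J-J|_\Sigma)^2$ vanishes only on the rotations of $\Sigma$.

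In particular the ring is stable for $\lambda r_0^2<b_n$. The symplectic form is a constant multiple of $\sum\dd X(\rho_j)\wedge\dd\theta_j$, so the eigenvalues of the linearization are a fixed real multiple of $\pm\sqrt{-s_m\nu_m}$. Hence the ring is unstable for $\lambda r_0^2>b_n$.

\section{Bifurcations in every mode}

In section \ref{sec:dihedral} we reduce each bifurcation to two numbers $\alpha$ and $\beta$. The main theorem is stated in \ref{sec:theorem}. We compute $\alpha$ in \ref{sec:alpha}, study $\beta$ in \ref{sec:beta}, and assemble the proof in \ref{sec:end}.

\subsection{Dihedral reduction}\label{sec:dihedral}

This step is standard, cf.\ \cite{GSS,MT}. Fix $2\leqslant\ell\leqslant n/2$ and put
$$
k=n/\gcd(n,\ell),\qquad\nu=\nu_\ell,\qquad a=\hat\rho_\ell .
$$
Near $b_{n,\ell}$ we may use $\nu$ as the parameter, with $\nu<0$ corresponding to $\lambda r_0^2>b_{n,\ell}$. At $\nu=0$ the Hessian (\ref{eq:hessian}) is nondegenerate in all the variables other than $a,\bar a$. Solve the critical point equations for those variables and substitute into $F$. This gives an analytic function $g(a,\bar a,\nu)$, whose critical points correspond to those of $F|_\R$ near the ring. By the splitting lemma, $F|_\R$ is in suitable coordinates the sum of $g$ and a nondegenerate quadratic form in the other variables. That form is positive-definite if $\ell=\lfloor n/2\rfloor$.

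The group $\D_n$, generated by the shift $j\mapsto j+1$ and the reflection $(\rho_j,\theta_j)\mapsto(\rho_{-j},-\theta_{-j})$, preserves $F$ and $\R$. It acts on $a$ through $\D_k$, by $a\mapsto\gamma^{\,\ell}a$ and $a\mapsto\bar a$. If $k=2$, then $a$ is real and $g$ is even:
$$
g=\tfrac12\nu a^2+\alpha a^4+\cdots.
$$
If $k\geqslant3$, then $g$ is an analytic function of the invariants $I=a\bar a$ and $P=a^k+\bar a^k$:
$$
g=G(I,P,\nu)=\nu I+\alpha I^2+\beta P+\cdots.
$$
The coefficients $\alpha,\beta$ are taken at $\nu=0$. With $a=r\ee^{\ii\chi}$,
\begin{equation}\label{eq:polar}
g_r=2r\,(G_I+kG_P\,r^{k-2}\cos k\chi),\qquad g_\chi=-2kG_P\,r^k\sin k\chi .
\end{equation}
For small $r>0$ the equation $g_r=0$ has the unique solution
\begin{equation}\label{eq:nu}
\nu=\begin{cases}
-3\beta r\cos3\chi+O(r^2)&k=3,\\
-2(\alpha+2\beta\cos4\chi)r^2+O(r^3)&k=4,\\
-2\alpha r^2+O(r^3)&k\geqslant5 .
\end{cases}
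\end{equation}
So each of the rays $\chi=0$ and $\chi=\pi/k$ carries a branch of relative equilibria with symmetry $\D_{\gcd(n,\ell)}$. We call these the two \emph{mirror branches}. If $\beta\neq0$, then by (\ref{eq:polar}) they are the only bifurcating solutions, up to the action of $\D_n$.

\subsection{Classification of the bifurcations}\label{sec:theorem}

Call the bifurcation \emph{supercritical} if all bifurcating relative equilibria have $\lambda r_0^2>b_{n,\ell}$, \emph{subcritical} if all have $\lambda r_0^2<b_{n,\ell}$, and \emph{transcritical} if one mirror branch lies on each side.

\begin{theorem}\label{thm:main}
Let $n\geqslant4$ and $\lambda r_0^2\in(-1,1]$. The regular ring is stable if $\lambda r_0^2\leqslant b_n$, equality included, and unstable otherwise. For $2\leqslant\ell\leqslant n/2$ and $h=3\ell-n$, the bifurcation at $b_{n,\ell}$ is as follows.
\begin{description}
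\item[direction] It is transcritical if $h=0$. It is subcritical if $1\leqslant h\leqslant10$ and $\ell\geqslant L_h$, where
$$
\begin{array}{c|cccccccccc}
h&1&2&3&4&5&6&7&8&9&10\\ \hline
L_h&3&4&6&8&10&14&20&30&52&141\\
\mbox{least }n&8&10&15&20&25&36&53&82&147&413
\end{array}
$$
In all other cases it is supercritical. These include $\ell=\lfloor n/2\rfloor$ for every $n$.
\item[number] If $\ell=n/2$, there is one branch up to symmetry. If $\ell<n/2$, there are the two mirror branches, and there are no others provided that $\ell$ divides $n$ or that $k$ is a prime not dividing $\ell^3-\ell$. The latter holds in every mode when $n$ is prime.
\item[stability] If $\ell<\lfloor n/2\rfloor$, all bifurcating solutions are unstable. If $\ell=n/2$, they are stable. If $\ell=(n-1)/2$, those of least energy at each parameter value form a stable set; if moreover $n$ is prime, one mirror branch is stable and the other unstable. For $n=5$ and $n=7$, the stable branch is the one on which the vortex lying on the mirror moves towards the centre.
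\end{description}
\end{theorem}

\begin{corollary}
The conjecture of \cite{MT} holds: for every $n\geqslant4$ the $n$-gon is stable at the bifurcation point $b_n$. For the octagon, mode $2$ undergoes a supercritical pitchfork and mode $3$ a subcritical one.
\end{corollary}

\begin{remark}\label{rk:open}
For the pairs $(n,\ell)$ not covered under `number', we have not proved that $\beta\neq0$. In particular, for composite odd $n$ the theorem gives stability at $b_n$, supercriticality and a stable bifurcating set, but it does not exclude further branches or assert that an individual branch is stable.
\end{remark}

\subsection{Quartic coefficient}\label{sec:alpha}

In this section and the next, $\nu=0$, so that $Nc^2=M$ and $N(1+c^2)=s_\ell$.

\begin{proposition}\label{prop:alpha}
We have
\begin{align}
12\alpha&=\ell^4-N(9c^4-2c^2+1)&&\mbox{if }k=2,\label{eq:alpha2}\\
2\alpha&=\ell^3(n-\ell)-N(1+3c^4)-\frac{8N^2c^6}{\ell h}&&\mbox{if }k\geqslant4.\label{eq:alpha}
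\end{align}
\end{proposition}

\begin{proof}
Write $\rho=\phi+\hat\rho_0+\eta$, where $\phi$ is the component in the kernel: $\phi_j=(-1)^ja$ if $k=2$, and $\phi_j=a\gamma^{\,\ell j}+\bar a\gamma^{-\ell j}$ otherwise. The eliminated variables $\eta,\theta$ are $O(|a|^2)$. Also $\hat\rho_0=-c\av{\phi^2}+O(|a|^3)$ by (\ref{eq:mean}), and $\av{\phi^3}=0$ since $k\neq3$. Modulo $O(|a|^5)$, (\ref{eq:U}) and (\ref{eq:E}) give
\begin{equation}\label{eq:F4}
\begin{split}
F={}&\frac N2c^2(1-3c^2)\av{\phi^2}^2+\frac N{12}(9c^4-4c^2-1)\av{\phi^4}
+\sum_d\frac{3-2\sin^2\varphi_d}{192\sin^4\varphi_d}\av{(\delta_d\phi)^4}\\
&+F_2(\eta,\theta)+2Nc^3\av{\phi^2\eta}+\sum_d\frac{\cos\varphi_d}{8\sin^3\varphi_d}\av{(\delta_d\phi)^2\,\delta_d\theta}.
\end{split}
\end{equation}
The first term is the value of $\frac N2(1+c^2)\hat\rho_0^2+2Nc^3\hat\rho_0\av{\phi^2}$.

If $k=2$, then $\phi^2$ and $(\delta_d\phi)^2=4a^2\sin^2\ell\varphi_d$ are independent of $j$, so the second line has critical value $0$. By Lemma \ref{lem:sums} the sum in the first line is $\ell^4a^4/12$, and (\ref{eq:alpha2}) follows.

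Let $k\geqslant4$. The coefficients of $a^2\bar a^2$ in $\av{\phi^2}^2$, $\av{\phi^4}$, $\av{(\delta_d\phi)^4}$ are $4$, $6$, $96\sin^4\ell\varphi_d$. So the first line contributes to $\alpha$
$$
-\tfrac12N(1+3c^4)+\tfrac12\ell^3(2n-3\ell).
$$
Put $\psi_j=a^2\gamma^{\,2\ell j}$. Since $(\gamma^{\,\ell d}-1)^2(\gamma^{-2\ell d}-1)=8\ii\sin^2\ell\varphi_d\,\sin2\ell\varphi_d$, Lemma \ref{lem:sums} turns the second line into
\begin{equation}\label{eq:second}
F_2(\eta,\theta)+2Nc^3\av{(\psi+\bar\psi)\eta}+\ell^2(n-2\ell)\av{(\ii\psi-\ii\bar\psi)\theta}.
\end{equation}
Only the mode $2\ell$ is forced. Its eigenvalues are $\nu_{2\ell}=s_\ell-s_{2\ell}=\ell h$ and $s_{2\ell}=2\ell(n-2\ell)$, so the critical point of (\ref{eq:second}) is
\begin{equation}\label{eq:harmonic}
\eta=-\frac{2Nc^3}{\ell h}(\psi+\bar\psi),\qquad\ii\theta=\frac\ell2(\psi-\bar\psi).
\end{equation}
The coefficient of $a^2\bar a^2$ in the critical value is $-4N^2c^6/(\ell h)-\frac12\ell^3(n-2\ell)$. Adding the two contributions gives (\ref{eq:alpha}).
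\end{proof}

\begin{remark}
The first term of (\ref{eq:F4}) comes from the bending of the level set of $J$, which a linear slice does not see. For this reason we have computed the even case afresh instead of quoting \cite{MT}. The last term of (\ref{eq:alpha}) explains the subcritical bifurcations: when $\ell$ is just above $n/3$, the second harmonic is still stable, but only barely.
\end{remark}

\begin{proposition}\label{prop:sign}
Let $k\neq3$. Then $\alpha<0$ if $1\leqslant h\leqslant10$ and $\ell\geqslant L_h$, and $\alpha>0$ otherwise. For $n=2\ell+1$,
\begin{equation}\label{eq:odd}
\alpha=\tfrac14\,\ell(\ell-1)(2\ell^2-7\ell+15)>0 .
\end{equation}
\end{proposition}

\begin{proof}
If $k=2$, then $h=\ell$, so the pair is not in the list. Here $N=2\ell-1$ and $M=(\ell-1)^2$, whence $9Nc^4<\frac92(\ell-1)^3<\frac12\ell^4$, using $\ell^4/(\ell-1)^3\geqslant256/27$. Thus $12\alpha>\frac12\ell^4-(2\ell-1)>0$.

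If $n=2\ell+1$, substitute $N=2\ell$, $h=\ell-1$, $c^2=\frac12(\ell-1)$ in (\ref{eq:alpha}) to get (\ref{eq:odd}). The quadratic factor has negative discriminant.

For general $k\geqslant4$ put $m=n-\ell-1$, so that $N=m+\ell$ and $M=(\ell-1)m$. Then
$$
N\bigl(\ell^3(n-\ell)-N\bigr)-3M^2=(\ell-1)\bigl((\ell^2-2\ell+4)m^2+\ell(\ell^2+2\ell+2)m+\ell^2(\ell+1)\bigr).
$$
With $\tau=\ell/m=\ell/(2\ell-h-1)$, formula (\ref{eq:alpha}) therefore reads
$$
2\alpha=\frac{M^3}{N\ell}\Bigl(Q-\frac8h\Bigr),\qquad
Q=\frac{(\ell^2-2\ell+4)\tau+(\ell^2+2\ell+2)\tau^2+(\ell+1)\tau^3}{(\ell-1)^2}>0 .
$$
So $\alpha>0$ if $h<0$. Now fix $h>0$, and let $\ell$ increase through its range $\ell\geqslant h+1$. Then $\tau$ decreases to $\frac12$, while the coefficients of $\tau,\tau^2,\tau^3$ in $Q$ decrease to $1,1,0$. Hence $Q$ decreases strictly to $\frac34$. For $h\geqslant11$ this gives $hQ>\frac{33}4>8$, so $\alpha>0$. For $h\leqslant10$ it remains to see where $hQ$ crosses $8$. Its values, to three decimals, are
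$$
\begin{array}{c|cccccccccc}
h&1&2&3&4&5&6&7&8&9&10\\ \hline
\ell=L_h-1&17&14&8.438&8.158&8.694&8.220&8.059&8.037&8.020&8.003\\
\ell=L_h&4.125&6.400&6.249&6.910&7.793&7.795&7.859&7.949&7.991&7.999
\end{array}
$$
and monotonicity completes the proof.
\end{proof}

\subsection{Anisotropic coefficient}\label{sec:beta}

Let $k\geqslant3$. With $\vartheta=\ii\theta$, the function (\ref{eq:F}) extends holomorphically as
$$
F=\av{U(\rho)}-\tfrac12\bigl(E(\vartheta+\rho)+E(\vartheta-\rho)\bigr).
$$
The reduction of section \ref{sec:dihedral} extends with it, $a$ and $\bar a=\hat\rho_{-\ell}$ becoming independent variables. Set $\bar a=0$. Then
\begin{equation}\label{eq:value}
F=g=\beta a^k+O(a^{2k}).
\end{equation}
Equivariance under the shift shows that $\rho_j=\rho(a\gamma^{\,\ell j})$ and $\vartheta_j=\vartheta(a\gamma^{\,\ell j})$ for two power series $\rho(t)=t+O(t^2)$ and $\vartheta(t)=O(t^2)$. We write $f_{[m]}$ for the coefficient of $t^m$ in a series $f$. Note that $\rho_{[k-1]}=0$, because $\hat\rho_{-\ell}=0$.

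The gradient of $E$ for the pairing $\av{uv}$ has components $\sum_{i\neq j}(z_j+z_i)/(z_j-z_i)$. On series $u(t)$ without constant term it becomes the operator
$$
S(u)=\sum_{\xi^n=1,\ \xi\neq1}\frac{1+\xi\ee^\delta}{1-\xi\ee^\delta},\qquad\delta=u(\xi^\ell t)-u(t).
$$
By (\ref{eq:E}) and Lemma \ref{lem:sums}, its linear part multiplies $t^m$ by $s_{m\ell}$.

\begin{lemma}\label{lem:obstruction}
Modulo $t^k$,
\begin{equation}\label{eq:obstruction}
S(\vartheta+\rho)\equiv-S(\vartheta-\rho)\equiv U'(\rho)-k\beta\,t^{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
The point $(\rho,\vartheta)$ is critical for $F$ subject to fixed values of $\av{X(\rho)}$, $a$, $\bar a$; the condition $\av\vartheta=0$ needs no multiplier, by rotational invariance. So $\nabla_\vartheta F=0$, which is the first congruence, and
$$
(\nabla_\rho F)_j=\Lambda X'(\rho_j)+g_a\,\gamma^{-\ell j}+g_{\bar a}\,\gamma^{\,\ell j}.
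$$
On $\bar a=0$ the multiplier $\Lambda$ is invariant under $a\mapsto\gamma^{\,\ell}a$ and vanishes at $0$, so it is $O(a^k)$. Moreover $g_{\bar a}=aG_I=O(a^{k+1})$ and $g_a=k\beta a^{k-1}+O(a^{2k-1})$. Take $j=0$ and $t=a$.
\end{proof}

It is useful to remove the pole at $\xi=1$ from the summand of $S$. Treat $\xi$ as an indeterminate and put
$$
\partial=\ell\,t\frac{\dd}{\dd t},\qquad y=\frac1{1+\partial u},\qquad
D=\frac{1-\xi\ee^\delta}{1-\xi}=1+\xi\,\frac{1-\ee^\delta}{1-\xi}.
$$
Then $D_{[0]}=1$, each $D_{[m]}$ is a polynomial in $\xi$ of degree at most $m\ell$, and $D=1/y$ at $\xi=1$. Hence the same degree bound holds for the coefficients of
\begin{equation}\label{eq:Gamma}
\Gamma(\xi)=\frac{1+\xi\ee^\delta}{1-\xi\ee^\delta}-y\,\frac{1+\xi}{1-\xi}=2\,\frac{1/D-y}{1-\xi}+y-1 .
\end{equation}
The subtracted term is odd under $\xi\mapsto1/\xi$, so $S(u)$ is the sum of $\Gamma(\xi)$ over the $n$th roots of unity $\xi\neq1$.

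\subsubsection{$\ell$ divides $n$}

Here the nonlocal equations (\ref{eq:obstruction}) become differential equations.

\begin{proposition}\label{prop:divisor}
If $n=k\ell$ with $k\geqslant3$, then $\beta>0$. If $k=4$, then $\alpha>2\beta$.
\end{proposition}

\begin{proof}
For $m<k$ the polynomial $\Gamma_{[m]}$ has degree less than $n$, so $S(u)\equiv n\Gamma(0)-\Gamma(1)$ modulo $t^k$. Clearly $\Gamma(0)=1-y$. For $\xi=\ee^s$ we have $\Gamma=y\coth\frac s2-\coth\frac{s+\delta}2$ and $s+\delta=s/y+\frac12s^2\partial^2u+O(s^3)$. Letting $s\to0$ gives $\Gamma(1)=y^2\partial^2u=-\partial y$. Thus
$$
S(u)\equiv(n-\partial)(1-y).
$$
The operator $n-\partial$ is invertible modulo $t^k$. By (\ref{eq:obstruction}), if $q$ denotes $1-y$ for $u=\vartheta+\rho$, then $1-y\equiv-q$ for $u=\vartheta-\rho$. So $1+\partial(\vartheta\pm\rho)\equiv1/(1\mp q)$, and we arrive at
\begin{equation}\label{eq:ode}
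\partial\rho\equiv\frac q{1-q^2},\qquad(n-\partial)q\equiv U'(\rho)-k\beta\,t^{k-1}.
\end{equation}

Take as unknowns $X=X(\rho(t))=t+O(t^2)$ and $w=q-\ell X=O(t^2)$. By $X'=(1+cX)^2-X^2$ and (\ref{eq:force}), the system becomes
$$
(\partial-\ell)X\equiv w+A,\qquad(n-\ell-\partial)w\equiv B-k\beta\,t^{k-1},
$$
where
$$
A=\frac{q\,(2cX+c^2X^2+q^2-X^2)}{1-q^2},\qquad B=\ell A+c(M-N)X^2,\qquad q=\ell X+w .
$$
As power series in $(X,w)$, both $A$ and $B$ begin with quadratic terms. The coefficients of $A$ are nonnegative, since those of $q^2-X^2$ are. The coefficient of $X^2$ in $B$ is $c(2\ell^2+M-N)$, which is positive because $M-N=s_\ell-2N\geqslant-2$. So the coefficients of $B$ are nonnegative too.

For $2\leqslant m\leqslant k-2$ the equations read
$$
(k-1-m)\ell\,w_{[m]}=B_{[m]},\qquad(m-1)\ell\,X_{[m]}=w_{[m]}+A_{[m]} .
$$
Here $A_{[m]}$ and $B_{[m]}$ involve only earlier coefficients, and $B_{[m]}$ contains a positive multiple of $X_{[1]}X_{[m-1]}$. By induction $w_{[m]}$ and $X_{[m]}$ are positive. At order $k-1$ we obtain $k\beta=B_{[k-1]}>0$.

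If $k=4$, order 2 of (\ref{eq:ode}) gives $\rho_{[2]}=2Nc^3/\ell^2$, and order 3 gives
$$
4\beta=\ell^4+\frac{8N^2c^6}{\ell^2}+\frac N3(9c^4-4c^2-1).
$$
Subtract this from (\ref{eq:alpha}), with $h=-\ell$, $N=4\ell-1$ and $M=3\ell^2-N$:
$$
N(\alpha-2\beta)=\ell^4N-3M^2+\tfrac23MN-\tfrac13N^2=4(\ell-1)\bigl(\ell^2(\ell-3)^2+5\ell^2-7\ell+1\bigr).
$$
This is positive for $\ell\geqslant2$.
\end{proof}

\subsubsection{$k$ prime}

Here the logarithm in $U$ produces a denominator that no other term can cancel.

\begin{proposition}\label{prop:prime}
If $k=p$ is a prime not dividing $\ell^3-\ell$, then $\beta\neq0$.
\end{proposition}

\begin{proof}
The hypothesis forces $p\geqslant5$. Let $\ZZ_{(p)}$ be the ring of rationals with denominator prime to $p$, and let $\OO=\ZZ_{(p)}[c,\gamma]\subset\CC$. Modulo $p$ we have $N\equiv-1$ and $M\equiv1-\ell^2\not\equiv0$, so $c^2=M/N$ is a unit of $\ZZ_{(p)}$. Hence $N$ and $c$ are units of $\OO$. Also $\OO$ is integral over $\ZZ_{(p)}$, so $1/p\notin\OO$. It is therefore enough to prove that
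\begin{equation}\label{eq:residue}
\beta+\frac{Nc^p}p\in\OO .
\end{equation}

We first show that $\rho_{[m]},\vartheta_{[m]}\in\OO$ for $m<p$. Below order $p$, the series of $\exp$ and $\log$ have coefficients in $\ZZ_{(p)}$. So the coefficients of $U$ and, by (\ref{eq:force}), of $U'$ lie in $\OO$ below order $p$. Likewise, by (\ref{eq:Gamma}), $S(u)_{[m]}$ equals $s_{m\ell}\,u_{[m]}$ plus a polynomial over $\OO$ in the earlier coefficients of $u$. Assuming the claim below order $m$, (\ref{eq:obstruction}) gives
$$
s_{m\ell}\,\vartheta_{[m]}\in\OO\quad(2\leqslant m\leqslant p-1),\qquad
(s_\ell-s_{m\ell})\,\rho_{[m]}\in\OO\quad(2\leqslant m\leqslant p-2).
$$
The two factors are congruent modulo $p$ to $-m^2\ell^2$ and $(m^2-1)\ell^2$, so are units in these ranges. As $\rho_{[p-1]}=0$, the claim follows by induction.

For $\xi=\gamma^{\,d}$ the logarithm in the definition of $E$ is $\log D-\frac12\delta$, and $\delta_{[p]}=0$ because $\xi^{\ell p}=1$. So (\ref{eq:value}) says
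\begin{equation}\label{eq:beta}
\beta=U(\rho)_{[p]}-\frac12\sum_{\xi\neq1}\bigl(\log D_++\log D_-\bigr)_{[p]},
\end{equation}
where $D_\pm$ belongs to $u=\vartheta\pm\rho$.

The series $\varepsilon=\delta/(1-\xi)$ has coefficients in $\OO$ up to and including order $p$. Since $D=1-\xi\sum_{r\geqslant1}(1-\xi)^{r-1}\varepsilon^r/r!$, we have $\log D=\sum_rd_r\varepsilon^r$, where $d_r$ depends only on $\xi$ and lies in $\OO$ for $r<p$. Thus $(\log D)_{[p]}\equiv d_p\,\varepsilon_{[1]}^p$ modulo $\OO$. But $\vartheta_{[1]}=0$, so the values of $\varepsilon_{[1]}$ for $D_+$ and $D_-$ are opposite. As $p$ is odd, the sum in (\ref{eq:beta}) lies in $\OO$.

Since $U$ has no linear term, $\rho_{[p]}$ does not enter $U(\rho)_{[p]}$, which is therefore congruent modulo $\OO$ to the coefficient of $\rho^p$ in $U$. Write
$$
U=N\Bigl(\log(1+v)+\frac{c\sinh\rho}{1+v}\Bigr),\qquad v=\cosh\rho-1-c\sinh\rho .
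$$
Modulo $\OO$, only the terms $v$, $v^p/p$ and $c\sinh\rho$ of the bracket contribute to this coefficient. They give $-c/p!$, $-c^p/p$ and $c/p!$ respectively, which proves (\ref{eq:residue}).
\end{proof}

\subsubsection{Pentagon and heptagon}\label{sec:small}

Let $n=k=2\ell+1$. The gradient of $F$ at $(\rho,\vartheta)$ is $O(a^{k-1})$, so altering $\rho,\vartheta$ by $O(t^{\ell+1})$ alters $F$ by $O(a^{k+1})$. In (\ref{eq:value}) we may thus use any series that are correct up to order $\ell$. For $f=\ee^u$ we have
$$
E(u)=\Bigl\langle\sum_{\xi\neq1}\log\frac{f(t)-\xi f(\xi^\ell t)}{1-\xi}\Bigr\rangle-N\av u ,
$$
the averages being over $t=a\gamma^{\,\ell j}$.

\paragraph{$n=5$:} Here $c^2=\frac12$, and (\ref{eq:harmonic}) gives $\rho_{[2]}=-2c$, $\vartheta_{[2]}=1$. Take $\ee^{\vartheta\pm\rho}=1\pm t+(\frac32\mp2c)t^2$. The term in $t^2$ drops out of the quotient above, so the two sums of logarithms cancel at order 5, leaving $\beta=(U(\rho)+4\vartheta)_{[5]}$. With this choice $\rho=t-2ct^2-\frac76t^3+ct^4+\cdots$ and $\vartheta_{[5]}=-4c$. By (\ref{eq:U}),
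$$
\beta=\tfrac{124}5c-16c=\tfrac{44}5c>0 .
$$

\paragraph{$n=7$:} Here $c=1$. With $z_j=\gamma^{\,j}\ee^{\rho_j+\vartheta_j}$ and $z_j^*=\gamma^{-j}\ee^{\rho_j-\vartheta_j}$,
$$
7F=3\sum_jz_jz_j^*-\sum_{i<j}\log\bigl((z_i-z_j)(z_i^*-z_j^*)\bigr)+\mathrm{const}.
$$
The equations are $\sum_{i\neq j}1/(z_j-z_i)=3z_j^*$ and the same with $z,z^*$ exchanged. Modulo $t^4$ they are solved by
$$
\ee^{\rho+\vartheta}=1+t+f_3t^3,\qquad\ee^{\rho-\vartheta}=1+t-3t^2+f_3^*t^3,
$$
where $3f_3^*=2f_3-11$ and $3f_3=2f_3^*+36$, that is, $f_3=\frac{86}5$ and $f_3^*=\frac{39}5$. For these cubics $\sum z_jz_j^*$ has no term of order 7. After multiplying $t$ by a suitable 7th root of unity in each logarithm,
$$
-2\beta=\sum_{\xi\neq1}\Bigl(\log\bigl(1-(1+\mu)(t-f_3t^3)\bigr)+\log\bigl(1-\mu t-3\mu t^2-f_3^*t^3\bigr)\Bigr)_{[7]},\qquad\mu=\xi+\xi^{-1}.
$$
The sums of $\mu,\dots,\mu^7$ are $-2,10,-8,26,-32,76,-114$, and those of $(1+\mu)^3,(1+\mu)^5,(1+\mu)^7$ are $22,114,578$. The two logarithms contribute
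$$
-\tfrac{578}7+114f_3-22f_3^2\qquad\mbox{and}\qquad\tfrac{114}7-354-44f_3^*+2f_3^{*2},
$$
whence $\beta=\frac{90816}{35}>0$. Both this value and the one for $n=5$ agree with (\ref{eq:residue}).

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

\paragraph{The ring} After section \ref{sec:reduced}, only $\lambda r_0^2=b_n$ remains. For $\ell=\lfloor n/2\rfloor$ we have $k=2$ or $k=n\geqslant5$. So $g=\alpha|a|^4+O(|a|^5)$ at $\nu=0$, with $\alpha>0$ by Proposition \ref{prop:sign}. The quadratic form in the other variables is positive-definite. The ring is therefore a strict local minimum of $F|_\R$, and is stable.

\paragraph{Direction} For $k=2$ the nonzero critical points of $g$ satisfy $\nu=-4\alpha a^2+O(a^4)$, with $\alpha>0$. The case $k=3$ is the same as $h=0$. There $\beta>0$ by Proposition \ref{prop:divisor}, and (\ref{eq:nu}) puts the two mirror branches on opposite sides. If $k=4$, then $n=4\ell$ and $\alpha>2\beta>0$, so $\nu<0$ at all bifurcating solutions. If $k\geqslant5$, then $\nu$ has the sign of $-\alpha$, which Proposition \ref{prop:sign} supplies.

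\paragraph{Number} For $k=2$ the two solutions $\pm a$ are exchanged by the shift. For $k\geqslant3$, combine (\ref{eq:polar}) with Propositions \ref{prop:divisor} and \ref{prop:prime}. If $n$ is prime, then $k=n$ and $0<\ell-1<\ell+1<n$, so Proposition \ref{prop:prime} applies to every mode.

\paragraph{Stability of the branches} If $\ell<\lfloor n/2\rfloor$, the ring at $b_{n,\ell}$ has a positive eigenvalue, and by continuity the nearby relative equilibria are unstable. If $\ell=n/2$, the bifurcating points are nondegenerate minima of $g$, hence of $F|_\R$.

Let $n=2\ell+1$ and let $\nu<0$ be small. Then $g$ is positive on a fixed small circle, vanishes at its centre, and takes negative values inside. Its minimizers in the disc form a compact set of bifurcating solutions, which is stable by Dirichlet's criterion. On a mirror branch,
$$
g_{rr}=8\alpha r^2+O(r^3)>0,\qquad g_{r\chi}=0,\qquad g_{\chi\chi}=-n^2G_PP .
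$$
If $n$ is prime, $G_P$ has the sign of $\beta\neq0$, and $P$ has opposite signs on the two branches. The branch with $\beta P<0$ consists of nondegenerate minima and is stable. On the other, the Hessian of $F|_\R$ is nondegenerate of index 1, so the linearized vector field has negative determinant and hence a positive eigenvalue. For $n=5,7$ we found $\beta>0$ in section \ref{sec:small}. The stable branch is then represented by real $a<0$, and its vortex $j=0$, which lies on the mirror, has $\rho_0=2a+O(a^2)<0$. \qed

\section{Another Hamiltonian}

In \cite[\S4.1]{MT} the Green's function $\log|z-w|^2$ is also considered; this amounts to deleting $\sigma_i\sigma_j$ from $H$. Our stability argument used only rotations about the origin, so it applies here too.

\begin{proposition}
For this Hamiltonian and $n\geqslant4$, the ring is stable if and only if $2Nc\geqslant\lfloor n^2/4\rfloor$, and the bifurcation at equality is supercritical.
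\end{proposition}

\begin{proof}
Formula (\ref{eq:F}) holds with $U=N(X-\rho)$, so $\nu_m=2Nc-s_m$. It remains to check that $\alpha>0$ when $\ell=\lfloor n/2\rfloor$ and $2Nc=s_\ell$. By (\ref{eq:X}), the coefficients of $\av{\phi^2}^2$, $\av{\phi^4}$, $\av{\phi^2\eta}$ in (\ref{eq:F4}) become $Nc(1-2c^2)$, $N(c^3-\frac23c)$, $N(3c^2-1)$. For $n=2\ell$ we have $c\leqslant\ell/3$, and
$$
12\alpha=\ell^4-2\ell^2(3c^2-1)>0 .
$$
For $n=2\ell+1$ we have $c=(\ell+1)/4$, and
$$
\alpha=\frac{\ell^3(\ell+1)}2-2Nc^3-\frac{N^2(3c^2-1)^2}{\ell(\ell-1)}
=\frac{\ell\,(19\ell^4-44\ell^3+10\ell^2+164\ell-165)}{64(\ell-1)} .
$$
The quartic equals $155$ at $\ell=2$. It is positive for $\ell\geqslant3$ because then $19\ell>44$ and $164\ell>165$.
\end{proof}

This threshold agrees with the Hessian entry $A$ given in \cite[\S4.1]{MT}, though not with the inequality printed after it.

\end{document}
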